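# A short proof of $L^p$ bounds for the Schrödinger maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Miao and Wang proved that the Schrödinger maximal operator at unit frequency maps $L^2(\mathbb R^n)$ to $L^p(B_R)$, with loss $R^\varepsilon$, for $p\ge 2+4/(n+1+\frac12+\dots+\frac1n)$. We give a short proof from two standard results: polynomial partitioning of finite sets and $\ell^2$ decoupling. It uses no broad norms, no bilinear reduction and no geometry of algebraic varieties. The same argument replaces the harmonic sum by a number of size $\sqrt{2n}$.

## 1. Introduction

Let $e^{it\Delta}f(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}\hat f(\xi)\,d\xi$. We ask for which $p$ the estimate
$$\Big\|\sup_{0<t\le R}|e^{it\Delta}f|\Big\|_{L^p(B^n(0,R))}\le C_\varepsilon R^\varepsilon\|f\|_2,\qquad \operatorname{supp}\hat f\subset B^n(0,1),\tag{1}$$
holds for all $\varepsilon>0$ and $R\ge1$.

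The sharp range is $p\ge4$ for $n=1$ [KPV] and $p\ge3$ for $n=2$ [DGL]. For $n\ge3$, write the range as $p\ge 2+4/(n+\kappa)$.

- Du, Kim, Wang and Zhang [DKWZ] showed that $\kappa\le\min_{1\le m\le n}(n/m+m-1)$ is necessary. This bound is $2\sqrt n+O(1)$.
- Wu [Wu] proved (1) with $\kappa=2-1/n$.
- Cao, Miao and Wang [CMW] proved it with $\kappa=1+\frac12+\dots+\frac1n$.
- Du and Li [DL] improved this for every $n\ge3$, still with $\kappa=\log n+O(1)$. This is the best previous result we know of.

**Theorem 1.** *Let $\kappa_n$ be the sum of the first $n$ terms of the sequence*
$$1,\ \tfrac12,\tfrac12,\ \tfrac13,\tfrac13,\tfrac13,\ \tfrac14,\dots$$
*Then (1) holds for all $p\ge 2+\dfrac4{n+\kappa_n}$.*

The $j$-th term is at least $1/j$, so Theorem 1 contains the main theorem of [CMW] in every dimension, including its endpoint. If the $n$-th term is $1/m$, then
$$\kappa_n=\frac nm+\frac{m-1}2\ge\sqrt{2n}-\frac12 .$$
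Thus $\kappa_n$ has the optimal order of growth. Our range is smaller than that of [DL] for $3\le n\le9$. It is larger for $n=10$ and for all large $n$.

### What is new

The proofs in [CMW] and [DL] first reduce to broad norms. They then use Guth's theory [G] of wave packets tangent to transverse complete intersections, in [CMW] through the two algorithms of Hickman and Rogers [HR]. Both also import weighted estimates for such packets, based on [DGLZ] and [DLWZ] respectively.

We keep their strategy, due to Guth, of lowering the dimension one step at a time and interpolating at each step. The simplification is to replace tangency to a variety by *approximate conservation laws*: functions that are nearly constant along every tube.

- A new conservation law is a derivative of the partitioning polynomial. It is found by counting roots of polynomials in one variable (Lemma 4).
- Conservation laws pass unchanged to thinner tubes, so no variety has to be translated (Lemma 5).
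- The only weighted estimate needed follows directly from decoupling and Hölder's inequality (Proposition 2).

Lemma 5 is a form of Guth's transverse equidistribution, and partitioning in fewer variables also comes from [G]. Proposition 2 is the analogue of the $L^2$ estimate behind [DGL, DGLZ, DZ]; related weighted forms of decoupling appear in [CIW, K]. The improved exponent comes from shortening the cells, a device from [Wa], and applying Lemma 5 to them too.

### The two cited results

**Theorem A** (Guth–Katz [GK]). *For a finite set $Y\subset\mathbb R^k$ and $d\ge1$, there is a nonzero real polynomial $P$ of degree at most $d$ such that each component of $\{P\ne0\}$ contains at most $C_kd^{-k}|Y|$ points of $Y$.*

**Theorem B** (Bourgain–Demeter [BD]). *Let $1\le l\le n$ and $q=2(l+2)/l$. Let $\omega$ range over disjoint cubes of side $1/K$ in $B^n(0,C)$, all within $C/K$ of one affine $l$-plane. Suppose $F_\omega\in\mathcal S(\mathbb R^{n+1})$ has Fourier support in $\{(\xi,\zeta):\xi\in C\omega,\ |\zeta-|\xi|^2|\le CK^{-2}\}$. Then*
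$$\Big\|\sum_\omega F_\omega\Big\|_q^2\le C_\varepsilon K^\varepsilon\sum_\omega\|F_\omega\|_q^2 .$$

This is the decoupling theorem in $\mathbb R^{l+1}$. If $l<n$, move the plane to $\mathbb R^l\times\{0\}$ by a Galilean transformation and a rotation. Then apply that theorem with $x_{l+1},\dots,x_n$ fixed, and use Minkowski's inequality.

## 2. Setup and proof of Theorem 1

Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $n$. Fix $0<\eta<1$ and put $W=R^\eta$. We take $R$ large in terms of $\eta$ and $\varepsilon$, so constants can be absorbed into $W$. A quantity is *negligible*, written $O(R^{-\infty})$, if it is $O_{\eta,N}(R^{-N})$ for every $N$. The symbols $\nabla,\partial_j,\partial^\alpha$ denote derivatives in $x$.

### Wave packets

Choose $\hat\varphi\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\mathbb Z^n}|\hat\varphi(\xi-k)|^2=1$. Fix a scale $1\le\rho\le R^{1/2}$, a time $t_0$, and a closed interval $I\subset[t_0,t_0+\rho^2]$. For $T=(y_T,\xi_T)\in\rho\mathbb Z^n\times\rho^{-1}\mathbb Z^n$, let $\phi_T$ be the free solution with
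$$\phi_T(x,t_0)=\rho^{-n/2}e^{ix\cdot\xi_T}\varphi\big((x-y_T)/\rho\big).$$
By Parseval's identity for Fourier series, these functions form a Parseval frame of $L^2(\mathbb R^n)$ at each time. Put
$$\gamma_T(t)=y_T-2(t-t_0)\xi_T,\qquad \partial_T=\partial_t-2\xi_T\cdot\nabla .$$
Scaling and Galilean invariance give
$$|\phi_T(x,t)|\le C_N\rho^{-n/2}\big(1+|x-\gamma_T(t)|/\rho\big)^{-N}\qquad(|t-t_0|\le3\rho^2).\tag{2}$$
We also write $T$ for the tube $\{(x,t):t\in I,\ |x-\gamma_T(t)|\le W\rho\}$.

We consider sums $u=\sum c_T\phi_T$ with $|\xi_T|_\infty\le1+2/\rho$ and $\|c\|_2\le1$. They satisfy $\|u(\cdot,t)\|_2\le\|c\|_2$ and $|u|\lesssim1$. By (2), the packets with $|x-\gamma_T(t)|\ge W\rho/2$ contribute negligibly at $(x,t)$.

A *graph* is a nonempty set $X\subset\mathbb R^n\times I$ with at most one point above each half-open lattice unit cube meeting $B^n(0,R)$, and no other points. The quantity to estimate is
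$$E=\sum_{z\in X}|u(z)|^2 .$$
At negligible cost we may always discard the tubes that miss $X$. This leaves $R^{O(1)}$ tubes. A point lies in $O(W^n\rho^n)$ tubes, and a tube contains $O(W^n\rho^{n+1})$ points of $X$. Hence
$$E\le(W\rho)^C.\tag{3}$$

### Conservation laws

**Definition.** Let $0\le l\le n$ and $A\ge W$. Let $\mathbb T$ be a finite set of tubes as above, with the same $\rho,t_0,I$. It is an *$l$-family with parameters $(\rho,A)$* if there are a set $S\subset\{1,\dots,n\}$ of size $n-l$ and smooth real functions $\Phi=(\Phi_i)_{i\in S}$ on $\mathbb R^{n+1}$ such that, on every $T\in\mathbb T$,
$$|\det(\partial_j\Phi_i)_{i,j\in S}|\ge1,\qquad|\partial_j\Phi_i|\le8,\qquad|\partial_j\partial_k\Phi_i|\le\frac1{W\rho},\qquad|\partial_T\Phi_i|\le\frac A\rho .\tag{4}$$
The last three bounds are required for all $i\in S$ and $1\le j,k\le n$. For $l=n$ there is no condition.

If $z$ lies in a tube of $\mathbb T$, the singular values of $\nabla\Phi(z)$ are comparable to $1$. So
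$$V_z=\{\xi:2\nabla\Phi(z)\xi=\partial_t\Phi(z)\}$$
is an affine $l$-plane, and
$$\operatorname{dist}(\xi_T,V_z)\lesssim A/\rho\qquad\text{whenever }z\in T\in\mathbb T.\tag{5}$$

Write $\Lambda\lessapprox\Lambda'$ if, for each $\varepsilon>0$, we have $\Lambda\le A^{C_\varepsilon}\rho^\varepsilon\Lambda'$ for all $A,\rho$ and all $R\ge R_0(\varepsilon,\eta)$. The exponent $C_\varepsilon$ must not depend on $\eta$.

A pair $(a,b)$ with $a\ge1$ and $b\ge0$ is *$l$-good* if
$$E^a\rho^b\lessapprox|X|$$
uniformly over all sums $u$ from $l$-families and all graphs $X$.

For a $0$-family, (5) shows that each point lies in at most $A^C$ tubes. Therefore
$$|u(z)|^2\le A^C\rho^{-n}\sum_{T\ni z}|c_T|^2+O(R^{-\infty}).\tag{6}$$
In particular, $(1,n)$ is $0$-good. The next two propositions are proved in Sections 3 and 4.

**Proposition 2.** *For $l$-families, $E\lessapprox\rho^{2(l+1)/(l+2)}$.*

**Proposition 3.** *Let $1\le l\le n$, $\ b\le n-l$ and $2a+b\le n+l+2$. If $(a,b)$ is $(l-1)$-good, then it is $l$-good.*

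**Proof of Theorem 1.** Let $k_l\le l$ be the number of times $1/l$ occurs among the first $n$ terms of the sequence. Put
$$2a_l=2+\sum_{j\le l}k_j\Big(1+\frac1j\Big),\qquad b_l=n-\sum_{j\le l}k_j=\max\Big(0,\,n-\frac{l(l+1)}2\Big).$$
Then $b_l\le n-l$, and $2a_l+b_l=n+2+\sum_{j\le l}k_j/j\le n+l+2$.

The pair $(a_0,b_0)=(1,n)$ is $0$-good. Suppose $(a_{l-1},b_{l-1})$ is $(l-1)$-good. For $(l-1)$-families, Proposition 2 says that $E^{(1+1/l)/2}\rho^{-1}\lessapprox1$. Multiplying by the $k_l$-th power of this inequality shows that $(a_l,b_l)$ is $(l-1)$-good. By Proposition 3 it is $l$-good. By induction, $(a,0)$ is $n$-good, where $2a=n+2+\kappa_n$.

Now let $\|f\|_2=1$. Expand $u=e^{it\Delta}f$ in wave packets with $\rho=R^{1/2}$, $t_0=0$ and $I=[0,R]$. Taking $A=W$, and $\eta$ small in terms of $\varepsilon$, we get
$$E\lesssim R^{\varepsilon}|X|^{1/a}\qquad\text{for every graph }X.$$
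Given $h>0$, choose a point with $|u|>h$ above each unit cube where this is possible. Then $h^2|X|\lesssim R^\varepsilon|X|^{1/a}$. Hence
$$\Big|\Big\{x\in B^n(0,R):\sup_{0<t\le R}|u(x,t)|>h\Big\}\Big|\le|X|\lesssim R^{C\varepsilon}h^{-p_0},$$
where $p_0=\frac{2a}{a-1}=2+\frac4{n+\kappa_n}$.

Since $|u|\lesssim1$, summing over the $O(\log R)$ dyadic levels $h\ge R^{-n}$ proves (1) for $p=p_0$; the lower levels contribute $O(1)$. The bound $|u|\lesssim1$ also gives all larger $p$, and handles bounded $R$. ∎

## 3. Proof of Proposition 2

For $l=0$, sum (6) over $X$ and use $|X\cap T|\lesssim W^n\rho^{n+1}$.

Let $l\ge1$. Put $\sigma=2/(l+2)$ and $q=2(l+2)/l$, so that $1-\sigma=2/q$. Fix $0<\varepsilon<1/2$ and let $K=\lceil A^{1/\varepsilon}\rceil$. By (3), we may assume $\rho>K^2$.

For $s=1,K,K^2,\dots$, consider the half-open lattice cubes $\tau$ of side $1/s$ that contain some $\xi_T$. If $\tau$ has center $\xi_\tau$, put
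$$u_\tau=\sum_{\xi_T\in\tau}c_T\phi_T,\qquad B_\tau=\{(x,t):|x+2t\xi_\tau|\le K^2s,\ |t|\le K^2s^2\}.$$
When $\xi_T\in\tau$, the function $x-\gamma_T(t)$ varies by $O(K^2s)$ on each translate of $B_\tau$. Since $K\ge W^2$, each child $\tau'$ of $\tau$ satisfies $WB_\tau\subset\frac12B_{\tau'}$.

Let $\mu$ be counting measure on $X$, write $\chi_B=|B|^{-1}\mathbf 1_B$, and define
$$\mathcal E_\tau=\int_{\mathbb R^{n+1}}(\mu*\chi_{B_\tau})^{\sigma}\,(|u_\tau|^q*\chi_{B_\tau})^{1-\sigma}.$$

**The first scale.** For $s=1$ there are $O(1)$ cubes $\tau$. Each $u_\tau$ has bounded space-time Fourier support, so
$$|u_\tau(z_0)|\lesssim\|u_\tau\|_{L^q(B(z_0,W))}+O(R^{-\infty}).$$
If $z_0\in X$ and $|z-z_0|\le1$, then $B(z_0,W)\subset z+B_\tau$ and $\mu*\chi_{B_\tau}(z)\ge K^{-C}$. The unit balls centered in $X$ have bounded overlap. Integrating over them gives
$$E\le K^C\sum_{\tau\text{ of side }1}\mathcal E_\tau+O(R^{-\infty}).\tag{7}$$

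**One step.** We claim that, for $s\le\rho/K^2$,
$$\mathcal E_\tau\le K^{C\varepsilon}\sum_{\tau'\text{ child of }\tau}\mathcal E_{\tau'}+O(R^{-\infty}).\tag{8}$$

Fix $z$ with $\mu*\chi_{B_\tau}(z)>0$, and choose $z_0\in X\cap(z+B_\tau)$. Since $K^2s\le\rho$, the packets of $u_\tau$ whose tubes miss $z_0$ are negligible on all of $z+B_\tau$. By (5), only the children $\tau'$ within $CA/\rho\le C/(Ks)$ of $V_{z_0}$ matter there.

Translate $z$ to the origin and rescale by $(x,t)\mapsto((x+2t\xi_\tau)/s,\,t/s^2)$. The box becomes $\{|x|,|t|\le K^2\}$. Up to a common unimodular factor, $u_{\tau'}$ becomes a free solution with frequencies in $3\omega$, where $\omega=s(\tau'-\xi_\tau)$.

Multiply by $\psi(\cdot/K^2)$, where $\psi$ is a Schwartz function with compact Fourier support and $|\psi|\ge1$ on $\{|x|,|t|\le1\}$. Theorem B now applies. The cutoff has negligible tails outside the $W$-fold dilate of the box, and $W\le K^\varepsilon$. So
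$$\big(|u_\tau|^q*\chi_{B_\tau}(z)\big)^{1-\sigma}\le K^{C\varepsilon}\sum_{\tau'}\big(|u_{\tau'}|^q*\chi_{WB_\tau}(z)\big)^{1-\sigma}+O(R^{-\infty}).$$

Multiply by $(\mu*\chi_{B_\tau}(z))^\sigma$ and integrate. For $G,H\ge0$ and any probability density $\chi$, Hölder's inequality gives
$$\int G^\sigma H^{1-\sigma}=\int(G^\sigma H^{1-\sigma})*\chi\le\int(G*\chi)^\sigma(H*\chi)^{1-\sigma}.$$
Apply this to the term $\tau'$ with $\chi=\chi_{B_{\tau'}/2}$. Both $\chi_{B_\tau}*\chi$ and $\chi_{WB_\tau}*\chi$ are at most $2^{n+1}\chi_{B_{\tau'}}$. This proves (8).

**The last scale.** Iterate (8) until $\rho/K^2<s\le\rho/K$. The total loss is $\rho^{C\varepsilon}$.

A translate of $B_\tau$ has volume $\gtrsim s^{n+2}$ and contains at most $K^Cs^{n+1}$ points of the graph $X$. Hence $\mu*\chi_{B_\tau}\le K^C/\rho$. This function is supported in $|t-t_0|\le2\rho^2$.

Each $\tau$ now contains at most $K^C$ frequencies $\xi_T$. For $|t-t_0|\le2\rho^2$, the bound (2) and Cauchy–Schwarz give
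$$\sup_{(x,t)+B_\tau}|u_\tau|^2\le K^C\rho^{-n}\sum_{\xi_T\in\tau}|c_T|^2\big(1+|x-\gamma_T(t)|/\rho\big)^{-n-1}.$$
Integrating, we obtain $\sum_\tau\mathcal E_\tau\le K^C\rho^{2-\sigma}$. With (7) and (8), this gives $E\le K^C\rho^{2-\sigma+C\varepsilon}$, as required. ∎

## 4. Proof of Proposition 3

The first lemma produces a new conservation law.

**Lemma 4.** *Let $P\not\equiv0$ be a real polynomial on $\mathbb R^{n+1}$ of degree at most $d$, and let $T$ be a tube. Cut $[t_0,t_0+\rho^2]$ into $K^2$ equal intervals $J$, and put*
$$3T_J=\{(x,t):t\in J,\ |x-\gamma_T(t)|\le3W\rho\}.$$
*For all but $O(d^{n+2})$ exceptional intervals $J$, one of the following holds.*

1. *$P$ has no zero in $3T_J$.*
2. *There are a multi-index $\alpha$, an index $i$ and a number $\lambda\in\pm2^{\mathbb Z}$ such that $\Psi=\lambda\partial^\alpha P$ satisfies, on $3T_J$ and for all $j,k$,*
$$\partial_i\Psi\ge1,\qquad|\partial_j\Psi|\le8,\qquad|\partial_j\partial_k\Psi|\le\frac1{W\rho},\qquad|\partial_T\Psi|\lesssim\frac{WK^2}\rho .$$

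*Proof.* Put $q_\beta(t)=(\partial^\beta P)(\gamma_T(t),t)$. The nonzero $q_\beta$ have $O(d^{n+1})$ complex roots in total. Call $J$ exceptional if it lies within $100d|J|$ of one of these roots. There are $O(d^{n+2})$ such intervals.

On any other $J$, logarithmic differentiation gives $|q_\beta'|\le|q_\beta|/(100|J|)$. So each $q_\beta$ varies on $J$ by a factor of at most $e^{1/100}$.

Put $w=300nW\rho$. Choose $\beta$ to maximize $w^{|\beta|}\max_J|q_\beta|$, and call the maximum $m>0$. For every multi-index $\delta$, Taylor's formula reads
$$w^{|\delta|}\partial^\delta P(\gamma_T(t)+y,t)=\sum_\nu w^{|\delta+\nu|}q_{\delta+\nu}(t)\frac{(y/w)^\nu}{\nu!}.$$
For $|y|\le3W\rho$ we have $\sum_{\nu\ne0}|(y/w)^\nu|/\nu!\le e^{1/100}-1$. Also, $\partial_T$ is the $t$-derivative at fixed $y$. Hence, on $3T_J$ and for all $\delta$,
$$w^{|\beta|}|\partial^\beta P|\ge\frac m2,\qquad w^{|\delta|}|\partial^\delta P|\le2m,\qquad w^{|\delta|}|\partial_T\partial^\delta P|\le\frac m{|J|}.$$
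If $\beta=0$, the first alternative holds. Otherwise write $\beta=\alpha+e_i$, and choose $\lambda$ with the sign of $\partial^\beta P$ so that $2\le|\lambda|mw^{-|\beta|}<4$. This gives the second alternative. ∎

From now on put $\theta=1/a\le1$. Let $M_l(\rho,A)$ be the least constant such that
$$E\le M_l(\rho,A)\,|X|^\theta\|c\|_2^2$$
for all $l$-families with parameters $(\rho,A)$, all coefficients $c$ and all graphs $X$. Then $(a,b)$ is $l$-good exactly when $M_l(\rho,A)\lessapprox\rho^{-b\theta}$.

The second lemma shows that each conservation law yields a gain on shorter time intervals.

**Lemma 5.** *Let $u$ come from an $l$-family with parameters $(\rho,A)$, and let $4\le L\le\rho$. Suppose the times of $X$ lie in a closed interval $J\subset I$ of length at most $(\rho/L)^2$. Then*
$$E\le\Big(A^CL^{-(n-l)\theta}M_l(\rho/L,A)+O(R^{-\infty})\Big)|X|^\theta\|c\|_2^2 .$$

*Proof.* Normalize $\|c\|_2=1$. Put $\rho'=\rho/L$, $t_1=\min J$ and $g=u(\cdot,t_1)$.

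*Thinner tubes.* Expand $u=\sum c_{T'}\phi_{T'}$ at scale $\rho'$, with base time $t_1$ and interval $J$. Here $c_{T'}=\langle g,\phi_{T'}(\cdot,t_1)\rangle$, so $\sum|c_{T'}|^2\le1$. Call $T\in\mathbb T$ a *parent* of $T'$ if
$$|\xi_{T'}-\xi_T|_\infty\le1/\rho+1/\rho',\qquad|y_{T'}-\gamma_T(t_1)|\le W\rho/2 .$$
The inner product of $\phi_T$ and $\phi_{T'}$ vanishes if the first condition fails. It also decays rapidly in $|y_{T'}-\gamma_T(t_1)|/\rho$. We may therefore discard all $T'$ without a parent.

If $T$ is a parent of $T'$, their axes stay within $W\rho/2+C\rho'$ of each other on $J$. So $T'\subset T$. Moreover $|\xi_{T'}|_\infty\le1+2/\rho'$, and on $T'$,
$$|\partial_{T'}\Phi_i|\le A/\rho+C/\rho'\le A/\rho' .$$
Thus the remaining tubes form an $l$-family with parameters $(\rho',A)$ and the same $\Phi$. By (4), $\Phi$ varies by $O(A\rho')$ on each of them.

*Sorting by the value of $\Phi$.* Tile $\mathbb R^{n-l}$ by cubes $U$ of side $A\rho'$, with a single cube if $l=n$. Put
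$$\mathbb T_U=\{T':\Phi(y_{T'},t_1)\in U\},\qquad X_U=X\cap\bigcup_{T'\in\mathbb T_U}T',\qquad m_U=\sum_{T'\in\mathbb T_U}|c_{T'}|^2 .$$
The sets $X_U$ have bounded overlap, and $\sum m_U\le1$. Up to a negligible error, the definition of $M_l$ and Hölder's inequality give
$$E\lesssim M_l(\rho',A)\sum_U|X_U|^\theta m_U\lesssim M_l(\rho',A)\,\big(|X|\max_Um_U\big)^\theta .$$
It remains to prove that $m_U\le A^CL^{-(n-l)}$. We may assume $l<n$.

*Equidistribution.* Let $Y=\bigcup_{T'\in\mathbb T_U}B^n(y_{T'},W\rho')$. Replacing $g$ by $g\mathbf 1_Y$ changes the coefficients indexed by $\mathbb T_U$ negligibly. By Parseval,
$$m_U\lesssim\int_Y|g|^2+O(R^{-\infty}).$$

Tile $\mathbb R^n$ by cubes $Q$ of side $\rho$. If $Q$ meets $Y$, then $Q\times\{t_1\}$ lies in a parent tube. Let $z$ be its center, and put $g_Q=\sum_{T\ni z}c_T\phi_T(\cdot,t_1)$. The difference $g-g_Q$ is negligible on $Q$.

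By (5), $\hat g_Q$ is supported within $CA/\rho$ of $V_z$. On each $(n-l)$-plane $\Pi\subset\mathbb R^n$ orthogonal to $V_z$, Bernstein's inequality therefore gives
$$\sup_\Pi|g_Q|^2\lesssim(A/\rho)^{n-l}\int_\Pi|g_Q|^2 .$$

Such a plane is parallel to the row space of $\nabla\Phi(z)$. By (4), $\nabla\Phi=\nabla\Phi(z)+O(1/W)$ on $Q\times\{t_1\}$. Hence
$$|\Phi(x,t_1)-\Phi(x',t_1)|\gtrsim|x-x'|\qquad(x,x'\in Q\cap\Pi).$$
Since $\Phi(\cdot,t_1)$ varies by $O(A\rho')$ on $Y$, the set $Y\cap Q\cap\Pi$ has diameter $O(A\rho')$. Integrating over the parallel planes $\Pi$ gives
$$\int_{Y\cap Q}|g_Q|^2\lesssim(A^2/L)^{n-l}\|g_Q\|_2^2\le(A^2/L)^{n-l}\sum_{T\ni z}|c_T|^2 .$$
Each $T$ contains $O(W^n)$ of the centers $z$. Summing over $Q$ completes the proof. ∎

**Proof of Proposition 3.** Let $D,K$ be integers with $A\le D\le K\le\rho$. We first show that
$$\begin{aligned}M_l(\rho,A)\le{}&A^CD^{2-(n+l+2)\theta}M_l(\rho/D,A)+D^CK^{-(n-l)\theta}M_l(\rho/K,A)\\&+K^CM_{l-1}(\rho,K^4)+O(R^{-\infty}).\end{aligned}\tag{9}$$

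Take an $l$-family, coefficients with $\|c\|_2=1$, and a graph $X$. Project $X$ to the $l+1$ variables $t$ and $x_j$, $j\notin S$. After an arbitrarily small perturbation of $X$ in $x$, this projection is injective.

By Theorem A, there is a nonzero polynomial $P$ in these variables, of degree at most $D^2$, such that each component $O$ of $\{P\neq0\}\subset\mathbb R^{n+1}$ contains at most $CD^{-2(l+1)}|X|$ points of $X$. Call $(x,t)\in X$ a *wall point* if $P(\cdot,t)$ has a zero within distance $2W\rho$ of $x$.

*Points off the wall.* Cut $[t_0,t_0+\rho^2]$ into $D^2$ equal intervals $J$. Sort the points off the wall into sets $X_{O,J}$, according to their component and time interval.

If $T$ contains $(x,t)\in X_{O,J}$, then $(\gamma_T(t),t)\in O$. In that case $P$ has at most $D^2$ zeros on the axis of $T$. So each tube meets at most $CD^2$ of the sets $X_{O,J}$.

Apply Lemma 5 with $L=D$ to each $X_{O,J}$ and the tubes meeting it. Up to a negligible error, the total is at most
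$$A^CD^{-(n-l)\theta}M_l(\rho/D,A)\cdot\big(D^{-2(l+1)}|X|\big)^\theta\cdot D^2 .$$
This gives the first term of (9).

*Wall points.* Now cut $[t_0,t_0+\rho^2]$ into $K^2$ equal intervals $J$, and sort the wall points into sets $X_J$. If $T$ meets $X_J$, then $P$ has a zero in $3T_J$. By Lemma 4, either $J$ is exceptional for $T$, or we can give $T$ a label $(\alpha,i,\lambda)$ as in the second alternative. Split $u$ on $X_J$ accordingly.

Each tube has at most $D^C$ exceptional intervals. Applying Lemma 5 with $L=K$ to the exceptional parts, and summing over $J$, gives the second term of (9).

Finally, fix $J$ and a label. The function $\Psi=\lambda\partial^\alpha P$ does not depend on $x_j$ for $j\in S$, and $\partial_i\Psi\ge1$. So $i\notin S$, and adjoining $\Phi_i=\Psi$ multiplies the determinant in (4) by $\partial_i\Psi$. The tubes with this label, restricted to $J\cap I$, therefore form an $(l-1)$-family with parameters $(\rho,K^4)$.

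A point $z\in X_J$ lies in tubes with at most $D^C$ different labels. Indeed $|\alpha|\le D^2$, and the condition $1\le\lambda\,\partial_i\partial^\alpha P(z)\le8$ allows at most four values of $\lambda$. Apply Cauchy–Schwarz over these labels, use the definition of $M_{l-1}$, and sum over $J$. This gives the third term and proves (9).

*Solving the recurrence.* Fix $0<\varepsilon<1$ and put $G(\rho)=\rho^{b\theta-\varepsilon}M_l(\rho,A)$. The two numerical hypotheses say that
$$2-(n+l+2)\theta\le-b\theta,\qquad-(n-l)\theta\le-b\theta .$$
Since $(a,b)$ is $(l-1)$-good, (9) gives, for $\rho\ge K$,
$$G(\rho)\le A^CD^{-\varepsilon}G(\rho/D)+D^CK^{-\varepsilon}G(\rho/K)+K^{C_\varepsilon}.$$
Choose $D=\lceil A^{C_1/\varepsilon}\rceil$ and $K=\lceil D^{C_1/\varepsilon}\rceil$, with $C_1=C_1(n)$ so large that both coefficients are at most $1/4$.

By (3), $G$ is bounded on $[1,R^{1/2}]$, and $G(\rho)\le K^C$ for $\rho<K$. Hence
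$$\sup G\le\tfrac12\sup G+K^{C_\varepsilon}.$$
As $K\le A^{C/\varepsilon^2}$, we conclude that $M_l(\rho,A)\lessapprox\rho^{-b\theta}$. ∎
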